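# Two Nominations Force Logarithmic Loss in Impartial Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** In impartial selection, the members of a community nominate each other, and a winner is chosen so that nobody can affect her own chance of winning. We ask how close to the most nominated member the winner can be guaranteed to be when each of the $n$ members casts at most $d$ nominations. For deterministic mechanisms and fixed $d$, the published bounds on the additive loss are a constant from below and $O(\sqrt n)$ from above.

We show that a constant guarantee is impossible for every $d\ge2$. Already with two nominations, every deterministic impartial mechanism has an input on which some member has at least $\lfloor\log_2 n\rfloor$ nominations, yet no nominated member is selected. For general $d$ the bound is $\Omega(d\log n/\log d)$. It also applies to randomized mechanisms whose guarantee holds with probability one. For these we give a nearly matching mechanism, whose winner is always within $O(d\log n)$ of the maximum. Hence the optimal probability-one guarantee is $\Theta(\log n)$ for every fixed $d\ge2$.

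## 1 Introduction

A community wants to give an award to one of its members, based on nominations cast by the members themselves. The nominations form a directed graph, and the natural winner is a vertex of maximum in-degree. However, a contender may improve her position by withholding support from a rival. Holzman and Moulin [11] and Alon et al. [1] therefore asked for *impartial* mechanisms, in which a member's ballot has no effect on her own probability of winning.

Caragiannis, Christodoulou and Protopapas [3] proposed to evaluate such mechanisms by their *additive approximation*, the maximum in-degree minus the in-degree of the winner. They gave randomized mechanisms with sublinear expected loss, and a lower bound of $3$ for deterministic mechanisms. Cembrano, Fischer, Hannon and Klimm [5] then proved that, with unrestricted ballots, no deterministic mechanism beats the trivial bound $n-1$.

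In practice ballots are short. In the footballers' award that motivates [3], each voter names two players. Short ballots do help: for out-degrees $O(n^\kappa)$, the deterministic mechanism of [5] loses $O(n^{(1+\kappa)/2})$. To our knowledge, no lower bound growing with $n$ was known for any fixed ballot length. This left open whether short ballots allow a winner who is always within a constant of the best.

*Our contribution.* We answer this question negatively for every ballot length $d\ge2$. Let

$$h(n,d)=d+(d-1)\left\lfloor\log_d\frac{n}{d+1}\right\rfloor=\Omega\!\left(\frac{d\log n}{\log d}\right).$$

Every impartial mechanism has a profile of maximum in-degree at least $h(n,d)$ on which, with positive probability, it selects no nominated vertex (Theorem 2). A deterministic mechanism therefore loses at least $h(n,d)$. For $d=2$ this is at least $\lfloor\log_2n\rfloor$, and for $d=n-1$ it recovers the tight bound $n-1$ of [5]. The logarithmic bound persists when abstentions are forbidden.

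We complement this with a randomized mechanism that always returns a winner and *never* loses more than $O(d\log n)$ (Theorem 1). The best previous guarantee we know of that holds with certainty is the polynomial bound of [5]. The two theorems determine the optimal probability-one guarantee up to a factor $O(\log d)$. It is $\Theta(\log n)$ for fixed $d\ge2$, and $n^{\kappa+o(1)}$ for $d=\Theta(n^\kappa)$ with $0<\kappa\le1$.

We do not determine whether a deterministic mechanism can match our lower bound, and the lower bound does not cover $d=1$. We make no claim about the running time of our mechanism.

*Related work.* Impartiality was introduced by de Clippel et al. [7] for a divisible prize. Reading probabilities as shares, Theorem 1 divides the whole prize impartially among members who are all close to the top. Fischer and Klimm [10] found the optimal multiplicative guarantee in expectation. Bousquet et al. [2] showed that randomized mechanisms are nearly optimal in expectation once the maximum in-degree exceeds a large constant. By Theorem 2, no such constant makes a deterministic mechanism achieve any positive fraction of the optimum, even with two nominations. Other ways around the impossibility results include prior information [4] and a variable number of winners [6, 12].

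Our lower bound uses a signed combination of profiles, in the spirit of the parity argument of [1] and the Farkas-type argument of [5]. The new ingredient is an operation that amplifies such combinations while keeping ballots short. Our mechanism borrows two familiar ideas: disregarding the ballots of leading vertices, as in [5], and selecting a noisy maximum, as in differential privacy [9].

## 2 Preliminaries

Let $N=\{1,\dots,n\}$ with $n\ge2$, and let $1\le d\le n-1$. A *profile* $\mathbf x$ on a vertex set $V$ assigns to each $u\in V$ a *ballot* $x_u\subseteq V\setminus\{u\}$ with $|x_u|\le d$. Unless stated otherwise, $V=N$. We write $\mathbf x_{-v}$ and $\mathbf x_{-S}$ for the profile with the ballot of $v$, or the ballots of $S$, emptied. The in-degree of $u$ is $\delta(u,\mathbf x)$, its in-degree from $S$ is $\delta_S(u,\mathbf x)$, and the maximum in-degree is $\Delta(\mathbf x)$.

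A *mechanism* $f$ assigns to each profile probabilities $f_v(\mathbf x)\ge0$ with $\sum_vf_v(\mathbf x)\le1$. With the remaining probability there is no winner. The mechanism is *deterministic* if all these probabilities are $0$ or $1$. It is *impartial* if $f_v(\mathbf x)$ does not depend on $x_v$.

A mechanism is *surely $\alpha$-additive* if, on every profile $\mathbf x$, every outcome of positive probability has in-degree at least $\Delta(\mathbf x)-\alpha$. Returning no winner counts as in-degree $0$. For deterministic mechanisms, this is the notion of $\alpha$-additivity in [3, 5].

We use a standard consequence of Brouwer degree theory [8, Chapter 1].

**Lemma 1.** *Let $\Phi:\mathbb R^n\to\mathbb R^n$ be continuous and piecewise affine with finitely many pieces, and suppose that $\Phi(y)-y$ is bounded. Then, for every probability density $g$ on $\mathbb R^n$,*
$$\int_{\mathbb R^n} g(\Phi(y))\det D\Phi(y)\,dy=1.$$

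*Proof.* For almost every $\xi$, all preimages of $\xi$ lie in the interiors of pieces with nonzero determinant. The straight-line homotopy from $\Phi$ to the identity avoids $\xi$ on a sufficiently large sphere. By homotopy invariance of the degree, the signs of $\det D\Phi$ at these preimages sum to $1$. Multiply by $g(\xi)$, integrate, and change variables on each piece. ∎

## 3 Upper Bound

### 3.1 The Perturb and Fade Mechanism

The mechanism adds bounded noise to the in-degrees and lets the ballots of the leading vertices fade out gradually. The winner is a leading vertex whose ballot has faded completely. Since fading changes who leads, this description is a system of equations, and it may have several solutions. We count the solutions with signs, which gives weights that sum to exactly one. A small correction then makes the weights nonnegative.

Set
$$K=\lceil\log_2n\rceil+1,\quad T=200d,\quad R=T\ln(8n^3),\quad W=2dK+2R,\quad \eta=\frac1{4n^2}.$$

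**Noise.** Let $F(t)=1/(1+e^{-t/T})$, so that $F'=F(1-F)/T$. Both $\ln F$ and $\ln F'$ are $(1/T)$-Lipschitz. Let $g_0(\xi)=\prod_{u\in N}F'(\xi_u)$, and let $g$ be this density conditioned on the cube $[-R,R]^n$. The complement of the cube has $g_0$-probability at most $2ne^{-R/T}=\eta$. Hence $g\le2g_0$ everywhere, and $g\ge g_0$ on the cube.

**Fading.** For $k=0,\dots,K-1$, let $\varphi_k(t)=\min\{1,\max\{0,k+1-t\}\}$. Given fading levels $\theta\in[0,K]^n$, the *score* of $u$ is

$$s_u(\theta)=\max_{0\le k<K}\Big(\sum_{w:\,u\in x_w}\varphi_k(\theta_w)-2dk\Big).\tag{1}$$

Thus $u$ can still count a nomination that has faded to level $k$, at a price of $2dk$. A ballot at level $K$ affects no score.

For $y\in\mathbb R^n$, define
$$\tau(y)=\max_uy_u-K,\qquad\theta_u(y)=\max\{0,y_u-\tau(y)\},\qquad\Phi_u(y)=\min\{y_u,\tau(y)\}-s_u(\theta(y)).$$
If $\Phi(y)=\xi$, then every noisy score $s_u+\xi_u$ is at most $\tau$, with equality whenever $\theta_u>0$. Let $C_v=\{y:y_v>y_u\text{ for all }u\ne v\}$ and put
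$$q_v(\mathbf x)=\int_{C_v}g(\Phi(y))\det D\Phi(y)\,dy.$$

**Correction.** For distinct $z,v$, write $\mathbf x'=\mathbf x_{-\{z,v\}}$. Let $c_{zv}(\mathbf x)=1$ if
$$\delta(z,\mathbf x')=\Delta(\mathbf x')\quad\text{and}\quad\delta(v,\mathbf x')\ge\Delta(\mathbf x')-W-1,$$
and let $c_{zv}(\mathbf x)=0$ otherwise. Perturb and Fade selects $v$ with probability

$$f_v(\mathbf x)=q_v(\mathbf x)+\eta\sum_{z\ne v}\big(c_{zv}(\mathbf x)-c_{vz}(\mathbf x)\big).\tag{2}$$

On the open set $C_v$ we have $\theta_v=K$, so $q_v$ does not depend on $x_v$. Neither do $c_{zv}$ and $c_{vz}$. This gives impartiality.

The map $\Phi$ is continuous and piecewise affine, and $\Phi_u(y)-y_u=-\theta_u-s_u$ is bounded. The sets $C_v$ partition $\mathbb R^n$ up to a null set, so Lemma 1 gives $\sum_vq_v=1$. The corrections cancel in pairs, and hence $\sum_vf_v=1$. Nonnegativity is proved below.

### 3.2 Analysis

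**Theorem 1.** *Perturb and Fade is an impartial mechanism that always selects a winner. It is surely $(W+3)$-additive, where $W=O(d\log n)$.*

*Proof.* Fix a profile $\mathbf x$ and a vertex $v$. Write $D_u=\delta(u,\mathbf x_{-v})$ and $D^*=\max_uD_u$. Note that $D_v=\delta(v,\mathbf x)$.

Up to a null set, we partition $C_v$ according to the set $S=\{u\ne v:\theta_u>0\}$. On the part belonging to $S$ we use the coordinates
$$\tau\in\mathbb R,\qquad\theta_w\in(0,K)\ \ (w\in S),\qquad y_u\in(-\infty,\tau)\ \ (u\notin S\cup\{v\}).$$
This change of coordinates has determinant $1$. The scores depend only on $\theta_S=(\theta_w)_{w\in S}$. We have $\Phi_u=\tau-s_u$ for $u\in S\cup\{v\}$, and $\Phi_u=y_u-s_u$ for all other $u$.

The Jacobian is therefore block triangular, and $\det D\Phi=\det J$ for a matrix $J=J(\theta_S)$ with rows indexed by $S\cup\{v\}$. It has one column of ones and, for each $w\in S$, the column $(-\partial s_u/\partial\theta_w)_u$. Also, (1) and its term $k=0$ give

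$$D_u-\delta_S(u,\mathbf x)\le s_u\le D_u\quad\text{for all }u\in N.\tag{3}$$

We use three lemmas. The first shows that, where the determinant is nonzero, few ballots have faded far. For $w\in S$, let $k_w=\lfloor\theta_w\rfloor$.

**Lemma 2.** *For almost every $\theta_S$, we have $|\det J|\le(2d)^{|S|}$. Moreover, if $\det J\ne0$, then $\sum_{w\in S}k_w\le|S|$ and $\theta_w<K-1$ for all $w\in S$.*

*Proof.* Outside a finite union of hyperplanes, no $\theta_w$ with $w\in S$ is an integer, and each $s_u$ coincides locally with one term of (1). Let $k(u)$ be the index of that term. The entry of $J$ in row $u$ and column $w$ is $1$ if $u\in x_w$ and $k(u)=k_w$, and it is $0$ otherwise. Bounding the determinant by the product of the column sums gives $|\det J|\le(|S|+1)d^{|S|}\le(2d)^{|S|}$.

Let $S_k=\{w\in S:k_w\ge k\}$. Suppose that $k(u)=\ell\ge1$. Comparing the terms $\ell$ and $\ell-1$ of (1) gives
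$$\sum_{w:\,u\in x_w}\big(\varphi_\ell(\theta_w)-\varphi_{\ell-1}(\theta_w)\big)\ge2d.$$
Each summand is at most $1$ and vanishes unless $\ell-1<\theta_w<\ell+1$. So $u$ has at least $2d$ nominations from $S_{\ell-1}$.

Consequently, for $k\ge1$, the columns indexed by $S_k$ are supported on rows with at least $2d$ nominations from $S_{k-1}$. Ballots have size at most $d$, so there are at most $|S_{k-1}|/2$ such rows. If $\det J\ne0$, these columns are linearly independent, and hence $|S_k|\le|S_{k-1}|/2$. It follows that $\sum_wk_w=\sum_{k\ge1}|S_k|\le|S|$ and $|S_{K-1}|\le|S|/2^{K-1}<1$. ∎

**Lemma 3.** *If $q_v\ne0$, then $D_v\ge D^*-W$.*

*Proof.* There must be a point of $C_v$ at which Lemma 2 applies, $\det J\ne0$, and $\xi=\Phi(y)$ lies in $[-R,R]^n$. At this point $\theta_w<K-1$ for all $w\ne v$. The term $k=K-1$ of (1) then gives $s_u\ge D_u-2dK$ for every $u$. Since $s_v+\xi_v=\tau\ge s_u+\xi_u$, we obtain $D_v\ge s_v\ge D_u-2dK-2R$. ∎

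Let $\pi$ be the $g_0$-probability that $D_v+\xi_v>D_u+\xi_u$ for all $u\ne v$. That is,
$$\pi=\int_{\mathbb R} m(\tau)\,d\tau,\qquad\text{where}\quad m(\tau)=F'(\tau-D_v)\prod_{u\ne v}F(\tau-D_u).$$

**Lemma 4.** $q_v\ge\pi/2-\eta$.

*Proof.* On the part $S=\emptyset$ we have $s_u=D_u$ for all $u$, and $\Phi$ is a translation onto the event defining $\pi$. This part contributes at least $\pi-\eta$.

Now let $S\ne\emptyset$. Use $g\le2g_0$ and integrate out the coordinates $y_u$. The absolute value of the contribution of $S$ is at most
$$2\iint|\det J|\prod_{u\in S\cup\{v\}}F'(\tau-s_u)\prod_{u\notin S\cup\{v\}}F(\tau-s_u)\,d\theta_S\,d\tau.$$
By (3), $\sum_u|D_u-s_u|\le d|S|$. Replacing every $s_u$ by $D_u$ therefore costs a factor of at most $e^{d|S|/T}$. By Lemma 2, $|\det J|\le(2d)^{|S|}$, and $\det J$ vanishes almost everywhere outside at most $\binom{2|S|}{|S|}\le4^{|S|}$ unit cubes.

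Write $a_u(\tau)=1-F(\tau-D_u)$, so that $F'(\tau-D_u)=F(\tau-D_u)\,a_u/T$. Since $8de^{d/T}/T\le1/16$, the contribution of $S$ is at most $2\int m\prod_{u\in S}(a_u/16)\,d\tau$ in absolute value. Put $b=\frac12\sum_{u\ne v}a_u$. Summing over all nonempty $S$ gives a total of at most

$$2\int m\,(e^{b/8}-1)\,d\tau\le\frac14\int m\,(e^b-1)\,d\tau,\tag{4}$$

where the inequality follows from convexity.

It remains to bound $\int me^b$. Differentiating with respect to $\tau$,
$$Tm'/m=1-2F(\tau-D_v)+2b\ge2b-1\qquad\text{and}\qquad Tb'\ge-b.$$
Hence $T(me^b)'\ge me^b(b-1)$. The function $me^b$ vanishes at $\pm\infty$, so $\int me^b(b-1)\,d\tau\le0$. Since $e^b(b-1)\ge e^b-e$ for every real $b$, we get $\int me^b\,d\tau\le e\pi$. Thus (4) is at most $(e-1)\pi/4\le\pi/2$. ∎

We can now show that $f_v\ge0$.

*Case 1: $D_v\ge D^*-1$.* Here
$$\pi\ge\int F'(t+1)F(t)^{n-1}\,dt\ge\frac{e^{-1/T}}n\ge\frac1{2n}.$$
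By Lemma 4 and (2), $f_v\ge\frac1{4n}-n\eta=0$.

*Case 2: $D_v<D^*-1$.* Removing one more ballot cannot give $v$ maximum in-degree, so $c_{vz}=0$ for all $z$. If $q_v\ge0$ we are done. Otherwise, Lemma 3 gives $D_v\ge D^*-W$. Choose $z$ with $D_z=D^*$, and note that $z\ne v$. In $\mathbf x_{-\{z,v\}}$, the vertex $z$ still has the maximum in-degree $D^*$, and $v$ has in-degree at least $D^*-W-1$. So $c_{zv}=1$, and $f_v\ge q_v+\eta\ge0$ by Lemma 4.

Finally, suppose that $f_v>0$. Then $q_v\ne0$, or $c_{zv}=1$ for some $z$. In the first case, $\delta(v,\mathbf x)\ge D^*-W\ge\Delta(\mathbf x)-W-1$. In the second, $\delta(v,\mathbf x)\ge\Delta(\mathbf x_{-\{z,v\}})-W-1\ge\Delta(\mathbf x)-W-3$. This proves Theorem 1. ∎

## 4 Lower Bounds

In Section 4.1 we define certificates of impossibility and show how to amplify them. In Section 4.2 we derive the lower bounds.

### 4.1 Certificates

A *$v$-line* is the set of all profiles obtained by fixing every ballot except that of $v$. The in-degree of $v$ is constant on a $v$-line, and we call the line *live* if this in-degree is positive. For a function $\mu$ on profiles and a set $L$ of profiles, write $\mu(L)=\sum_{\mathbf x\in L}\mu(\mathbf x)$.

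**Definition 1.** A *certificate of height $j$* on $V$ is an integer-valued function $\mu$ on the profiles on $V$ such that

- (a) the values of $\mu$ sum to $1$;
- (b) $\mu(L)=0$ for every vertex $v$ and every live $v$-line $L$;
- (c) $\Delta(\mathbf x)\ge j$ whenever $\mu(\mathbf x)\ne0$.

A single vertex has a certificate of height $0$, which puts weight $1$ on its only profile. On two vertices, we get height $1$ by putting weight $1$ on each of the two one-edge profiles and weight $-1$ on the two-cycle.

**Lemma 5.** *Suppose that some $V\subseteq N$ has a certificate of height $j$. Then every impartial mechanism has a profile $\mathbf x$ with $\Delta(\mathbf x)\ge j$ on which it selects a nominated vertex with probability less than $1$.*

*Proof.* Extend profiles on $V$ to $N$ by adding isolated vertices. Let $P(\mathbf x)$ be the sum of $f_v(\mathbf x)$ over the vertices of positive in-degree. By impartiality, $f_v$ takes a single value $f_v(L)$ on each $v$-line $L$. By (b),
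$$\sum_{\mathbf x}\mu(\mathbf x)P(\mathbf x)=\sum_{v\in V}\ \sum_{\text{live $v$-lines }L}f_v(L)\,\mu(L)=0.$$
If $P$ were $1$ throughout the support of $\mu$, this sum would be $1$ by (a). So $P(\mathbf x)<1$ for some $\mathbf x$ in the support, and (c) completes the proof. ∎

The next lemma is the core of the lower bound. We place certificates side by side and repeatedly trade profiles for others in which more vertices nominate the leaders of other groups.

**Lemma 6.** *Let $m\ge2$, and let $V_1,\dots,V_m$ be disjoint nonempty sets, each with a certificate of height $j$. Suppose that $m\le d$, or that $m=d+1$ and all the sets are singletons. Then $V=V_1\cup\dots\cup V_m$ has a certificate of height $j+m-1$.*

*Proof.* We call the sets $V_i$ *groups*. In a profile $\mathbf x$ on $V$, a vertex is *active* if it nominates someone outside its own group. Let $A(\mathbf x)$ be the set of active vertices, and let $U(\mathbf x)=\{i:V_i\cap A(\mathbf x)=\emptyset\}$. For $i\in U(\mathbf x)$, the *leader* $z_i(\mathbf x)$ is the vertex of $V_i$ with the most nominations from $V_i$, with ties broken by a fixed order. It depends only on the ballots of $V_i$.

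Call $\mathbf x$ *regular* if both of the following hold.

1. For each $i\in U(\mathbf x)$, the leader $z_i(\mathbf x)$ has at least $j$ nominations from $V_i$ and is nominated by every active vertex.
2. If $U(\mathbf x)=\emptyset$, then $\Delta(\mathbf x)\ge j+m-1$.

A regular profile with $|U(\mathbf x)|=1$ also has $\Delta(\mathbf x)\ge j+m-1$, because each of the other $m-1$ groups contains an active vertex. It therefore suffices to find a function $\mu$ that satisfies (a) and (b) and is supported on regular profiles with $|U(\mathbf x)|\le1$.

**Starting point.** Let $\mu$ be the product of the given certificates on the profiles without active vertices, and zero elsewhere. It satisfies (a), and its support is regular. Consider a live $v$-line with $v\in V_i$. If a vertex other than $v$ is active, then $\mu$ vanishes on the line. Otherwise, the sum over the line has as a factor the sum of the $i$th certificate over a live $v$-line. So (b) holds as well.

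**Exchange step.** Suppose that $\mu$ satisfies (a) and (b) and has regular support, but that some profile in its support has $|U(\mathbf x)|\ge2$. Among these profiles, choose one whose active set $A$ has minimum size. The set $A$ determines the corresponding set $U$. Let $\nu$ equal $\mu$ on the profiles with active set exactly $A$, and zero elsewhere.

For $\mathbf x$ in the support of $\nu$ and $w\in V\setminus A$, define
$$B_w(\mathbf x)=\{z_i(\mathbf x):\ i\in U,\text{ and either }w\notin V_i\text{ or }z_i(\mathbf x)\in x_w\}.$$
With this ballot, $w$ nominates the leaders of the other groups in $U$, keeps its nomination of its own leader if it had one, and drops everything else. The ballot does not contain $w$. It has at most $m$ elements, and at most $m-1$ if the groups are singletons, so it is admissible. Since $|U|\ge2$, it makes $w$ active.

For $S\subseteq V\setminus A$, let $\mathbf x^S$ be obtained from $\mathbf x$ by giving each $w\in S$ the ballot $B_w(\mathbf x)$. Define
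$$\lambda=\sum_{\mathbf x}\nu(\mathbf x)\sum_{S\subseteq V\setminus A}(-1)^{|S|}\,\mathbf 1_{\mathbf x^S},$$
where $\mathbf 1_{\mathbf y}$ is the indicator function of the profile $\mathbf y$. We replace $\mu$ by $\mu-\lambda$. The next two claims show that this preserves (a), (b) and regularity.

**Claim 1.** *The values of $\lambda$ sum to zero, and $\lambda(L)=0$ for every live line $L$.*

*Proof.* Let $v\notin A$. For $S$ not containing $v$, the profiles $\mathbf x^S$ and $\mathbf x^{S\cup\{v\}}$ lie on the same $v$-line and appear with opposite signs. So $\lambda$ sums to zero on every $v$-line. Such a vertex $v$ exists because $U\ne\emptyset$, and hence the total sum is zero too.

Now let $v\in A$. We first show that $\nu(L)=0$ for every live $v$-line $L$. We may assume that $L$ meets the support of $\nu$. Every profile on $L$ then has active set $A$ or $A\setminus\{v\}$. Those with active set $A\setminus\{v\}$ have at least two groups without active vertices, so they have $\mu$-weight zero by the minimality of $A$. Hence $\nu(L)=\mu(L)=0$.

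Fix $S$. The group of $v$ is not in $U$, so the ballots $B_w(\mathbf x)$ do not depend on $x_v$. Thus, on the support of $\nu$, the map $\mathbf x\mapsto\mathbf x^S$ sends all profiles of a $v$-line $L$ into a single $v$-line $L^S$. None of the new ballots contains $v$, so $L$ is live whenever $L^S$ is live. For every live $v$-line $L'$ we obtain
$$\lambda(L')=\sum_S(-1)^{|S|}\sum_{L:\,L^S=L'}\nu(L)=0.\qquad∎$$

**Claim 2.** *For $\mathbf x$ in the support of $\nu$, every profile $\mathbf x^S$ is regular and has active set $A\cup S$.*

*Proof.* The vertices of $S$ become active, and no other ballot changes. This proves the second statement.

Let $i\in U(\mathbf x^S)$. Then $i\in U$ and the ballots of $V_i$ are unchanged. So the leader is the same and still has at least $j$ nominations from $V_i$. The vertices of $A$ nominate it because $\mathbf x$ is regular. The vertices of $S$ nominate it because they lie outside $V_i$.

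If $U(\mathbf x^S)=\emptyset$, take any $i\in U$. In $\mathbf x^S$, the vertex $z_i(\mathbf x)$ keeps all its nominations from $V_i$. It is also nominated by every vertex of $A\cup S$ outside $V_i$, and each of the other $m-1$ groups contains such a vertex. Its in-degree is therefore at least $j+m-1$. ∎

**Termination.** The terms of $\lambda$ with $S=\emptyset$ sum to $\nu$. So the exchange step removes from the support all profiles with active set $A$, and it changes other weights only at profiles with strictly larger active sets. We always process an active set of minimum size, so no set is processed twice. After finitely many steps, every profile in the support has $|U(\mathbf x)|\le1$. This proves Lemma 6. ∎

### 4.2 General Lower Bound

**Theorem 2.** *Let $d\ge2$ and $n\ge d+1$. Every impartial mechanism has a profile with out-degrees at most $d$ and maximum in-degree at least*
$$h(n,d)=d+(d-1)\left\lfloor\log_d\frac n{d+1}\right\rfloor$$
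*on which, with positive probability, it returns a vertex of in-degree $0$ or no winner. In particular, for $\alpha<h(n,d)$, no impartial mechanism is surely $\alpha$-additive, and no deterministic impartial mechanism is $\alpha$-additive.*

*Proof.* Applying Lemma 6 to $d+1$ singletons gives a certificate of height $d$ on $d+1$ vertices. Each further application with $m=d$ multiplies the number of vertices by $d$ and raises the height by $d-1$. After $\lfloor\log_d(n/(d+1))\rfloor$ such applications, we have a certificate of height $h(n,d)$ on at most $n$ vertices. Lemma 5 finishes the proof. ∎

Abstentions are not the source of the difficulty.

**Corollary 1.** *Let $d\ge2$ and $n\ge2d+2$, and suppose that every vertex must cast exactly $d$ nominations. Every surely $\alpha$-additive impartial mechanism has $\alpha\ge h(\lfloor n/2\rfloor,d)-2d$.*

*Proof.* Let $V=\{1,\dots,\lfloor n/2\rfloor\}$. Call the other $r=\lceil n/2\rceil\ge d+1$ vertices *helpers*, and index them modulo $r$. Extend a profile $\mathbf x$ on $V$ as follows. Helper $i$ nominates helpers $i+1,\dots,i+d$. Vertex $i\in V$ completes its ballot with the first $d-|x_i|$ of the helpers $i+1,\dots,i+d$. All out-degrees are now exactly $d$, and every helper has in-degree at most $2d$.

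Run the given mechanism on the extended profile, and return no winner when it selects a helper. This is an impartial mechanism on $V$. By Theorem 2, some extended profile has maximum in-degree at least $h(\lfloor n/2\rfloor,d)$ and, with positive probability, an outcome of in-degree at most $2d$. ∎

Combining Theorem 1, Theorem 2 and Corollary 1 gives the tight bound.

**Corollary 2.** *For every fixed $d\ge2$, with or without abstentions, the smallest $\alpha$ for which a surely $\alpha$-additive impartial mechanism exists is $\Theta(\log n)$.*
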